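\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tbr}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\title{Instability of multi-pulse solitary waves of the Kawahara equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
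\maketitle

\begin{abstract}
We study the multi-pulse solitary waves of the Kawahara equation. Every second
two-pulse has been expected to be stable, because to leading order the distance
between its pulses oscillates. We prove that these waves are unstable when the
pulses are far apart. More generally, assume the usual hypotheses on the primary
pulse and one explicit nondegeneracy condition. Then every $N$-pulse whose gaps are
long, and not of exponentially different lengths, is spectrally unstable and
orbitally unstable in the energy space. For two-pulses we compute the growth rate.
No hypothesis is needed for speeds just above the one at which the tails begin to
oscillate. The main step is a Liouville type theorem, which we derive from a
corrected virial estimate loosely analogous to one of Yamazaki \cite{Y}.
\end{abstract}

\section{Introduction}

The subject of this paper is the Kawahara, or fifth-order Korteweg--de Vries,
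equation
\begin{equation}\label{Keq}
u_t+\partial_x(-u_{xxxx}+bu_{xx}+u^2)=0,\qquad (t,x)\in\R\times\R,
\end{equation}
in which $u$ is real valued and $b\in\R$ is a constant.

Kawahara \cite{Ka} observed that \eqref{Keq} has solitary waves with oscillating
tails. The equation describes long capillary--gravity waves with Bond number close
to $1/3$; see Hunter and Scheurle \cite{HS}. It conserves
\[
M(u)=\frac12\int u^2dx,\qquad
E(u)=\int\Bigl(\frac12u_{xx}^2+\frac b2u_x^2-\frac13u^3\Bigr)dx .
\]
Cui, Deng and Tao \cite{CDT} solved the Cauchy problem by a contraction argument in
Bourgain spaces. Together with the conservation laws, this gives global solutions in
$H^2(\R)$ which depend smoothly on the initial data.

A solitary wave is a solution $U(x-ct)$ with $c>0$ and $0\ne U\in H^4(\R)$. With
$S_c=E+cM$, its profile solves
\begin{equation}\label{Seq}
S_c'(U)=P(\partial_x)U-U^2=0,\qquad P(z)=z^4-bz^2+c .
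\end{equation}
In the moving frame the linearized equation is $\eta_t=\partial_x\LL\eta$, where
$\LL=P(\partial_x)-2U$. We use two notions of instability.

\begin{definition}
The wave $U$ is \emph{spectrally unstable} if $\partial_x\LL\eta=\lambda\eta$ for
some $0\neq\eta\in H^5(\R)$ and some $\lambda$ with $\re\lambda>0$. It is
\emph{orbitally unstable} if there are $\kappa>0$ and solutions $u_n$ of \eqref{Keq}
such that $u_n(0)\to U$ in $H^2$ and
\[
\sup_{t>0}\inf_{s\in\R}\norm{u_n(t)-U(\cdot-s)}_{H^2}\ge\kappa .
\]
\end{definition}

Suppose that $b^2<4c$. The zeros of $P$ are then $\pm\gamma$ and $\pm\bar\gamma$,
where
\[
\gamma=\alpha+i\beta,\qquad \alpha=\tfrac12\sqrt{2\sqrt c+b},\qquad
\beta=\tfrac12\sqrt{2\sqrt c-b}.
\]
By a theorem of Devaney \cite{De}, one transverse homoclinic orbit of \eqref{Seq},
the primary pulse, generates infinitely many others which resemble sums of its
translates. These are the multi-pulses. Their existence was studied by Buffoni,
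Champneys and Toland \cite{BCT}, building on Amick and Toland \cite{AT}. The
two-pulses form a sequence in which the distance increases in steps of about
$\pi/\beta$.

The stability of such bound states is an old question. Gorshkov and Ostrovsky
\cite{GO} modelled the pulses by particles in an oscillating potential. On the basis
of asymptotics and simulations, Buryak and Champneys \cite{BC} found the two-pulses
to be alternately stable and unstable. Sandstede \cite{Sa} developed a general
reduction for the small eigenvalues of multi-pulses. For \eqref{Keq}, these
eigenvalues are real for half of the two-pulses. For the other half they are purely
imaginary to leading order, so they lie on or very near the essential spectrum.
Index theorems such as that of Kapitula and Stefanov \cite{KS} count them, but do not
decide whether they are unstable. Chugunova and Pelinovsky \cite{CP} argued that they
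remain on the imaginary axis, and concluded that these two-pulses are spectrally
stable. Parker and Sandstede \cite{PS} studied the problem on a periodic domain. They
proved that brief instability bubbles appear when the small eigenvalues collide with
other eigenvalues as the period varies. Their result does not decide the problem on
the line.

We show that on the line the expected stability fails. Our hypotheses on the primary
pulse $Q$ are the following.
\begin{itemize}
\item[(A1)] $Q$ is an even solitary wave, and the kernel of
$\cL=P(\partial_x)-2Q$ is spanned by $Q'$.
\end{itemize}
Then $Q$ lies on an analytic curve $c\mapsto Q_c$ of even solitary waves. We put
\[
\Lambda Q=\partial_cQ_c,\quad m=M(Q_c),\quad m'=\int Q\Lambda Q\,dx,\quad
\nu=\frac{\partial_c\beta}{\beta}=\frac1{2\sqrt c\,(2\sqrt c-b)} .
\]
\begin{itemize}
\item[(A2)] $m'>0$.
\item[(A3)] $\Gamma:=m'-(\nu+c^{-1})m\ne0$.
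\end{itemize}
Conditions (A1) and (A2) are the standard ones. Since $\int Q_c\,dx=2m/c$, condition
(A3) says that $\beta^{-1}\int Q_c\,dx$ has a nonzero derivative in $c$.

\begin{definition}\label{def-pulse}
A solitary wave $U$ of speed $c$ is an \emph{$(N,\delta)$-pulse} if there are
$x_1<\dots<x_N$ such that the gaps $\ell_j=x_{j+1}-x_j$ and $\ell=\min_j\ell_j$
satisfy
\[
\Bigl\lVert U-\sum_{j=1}^NQ(\cdot-x_j)\Bigr\rVert_{H^2}\le\delta,\qquad
\ell\ge\delta^{-1},\qquad \max_j\ell_j\le\ell e^{\delta\ell}.
\]
\end{definition}

The last condition is void if $N=2$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $b^2<4c$ and $N\ge2$, and assume {\rm (A1)--(A3)}. There is $\delta>0$ such that
every $(N,\delta)$-pulse is spectrally unstable and orbitally unstable.
\end{theorem}

For two-pulses we also obtain the growth rate. By Lemma \ref{lem-tail} below,
$Q(x)=\re(Ke^{-\gamma|x|})+O(e^{-2\alpha|x|})$ with $K\in\C\setminus\{0\}$. Define
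\[
G(s)=-\tfrac12P'(\gamma)K^2e^{-\gamma s},\qquad a(s)=\re\bigl(\gamma^2G(s)\bigr).
\]

\begin{theorem}\label{thm-two}
Let $b^2<4c$ and assume {\rm (A1)--(A3)}. Let $U$ be a $(2,\delta)$-pulse and put
$\omega=(2|a(\ell)|/m')^{1/2}$. As $\delta\to0$, $\omega$ is comparable to
$e^{-\alpha\ell/2}$ and the following holds.
\begin{itemize}
\item[\rm(i)] If $a(\ell)<0$, then $\partial_x\LL$ has a real eigenvalue
$\lambda=\omega(1+o(1))$.
\item[\rm(ii)] If $a(\ell)>0$, then $\partial_x\LL$ has an eigenvalue $\lambda$ with
\[
\im\lambda=\omega(1+o(1)),\qquad
\re\lambda=\frac{\Gamma^2}{2c^4m'}\,\ell^2\omega^4\,(1+o(1)).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The sign of $a(\ell)$ alternates along the sequence of two-pulses. Part (i) is the
known instability. Part (ii) concerns the waves regarded as stable in \cite{BC,CP},
and it is incompatible with the spectral stability asserted in \cite{CP}. The growth
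rate is of fourth order in the frequency, so it is invisible at leading order and in
simulations of moderate length. Note that the Hamiltonian symmetry
$\lambda\mapsto-\bar\lambda$ exchanges the weights $e^{\theta x}$ and $e^{-\theta x}$.
It therefore does not confine an eigenvalue of a weighted problem to the imaginary
axis.
\end{remark}

Now let $b=1$, which is the case studied in \cite{CP}. For $0<c\le1/4$ there is
exactly one solitary wave $Q_c$ up to translation, and it satisfies (A1)
\cite{AT,BCT}. Let $(0,c^*)$ be the largest interval to which this curve extends with
(A1) holding. The implicit function theorem gives $c^*>1/4$.

\begin{corollary}\label{cor}
Let $b=1$. There is a set $Z\subset(1/4,c^*)$, with no accumulation point in
$[1/4,c^*)$, such that the conclusion of Theorem \ref{thm-main} holds for all
$c\in(1/4,c^*)\setminus Z$ and all $N\ge2$. In particular, it holds for every $c$ in
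some interval $(1/4,c_1)$.
\end{corollary}

\begin{remark}
If $b=0$, scaling gives $m'=7m/(4c)$ and $\Gamma=m/(2c)$, so that only (A1) is
needed. We do not prove that $c^*=\infty$. We also leave open the speeds at which
$m'\Gamma=0$, and the multi-pulses whose gaps violate Definition \ref{def-pulse}.
\end{remark}

We now describe the proof. It has a loose parallel in work of Yamazaki \cite{Y}, who treated
line solitary waves of the Zakharov--Kuznetsov equation at the critical transverse
period. There the Hessian of the action has an additional kernel, and the virial
estimate of Martel and Merle \cite{MM} for the dual variable does not control the
motion along it. Yamazaki compares the solution with profiles $\Theta$ which are not
solitary waves, tunes the speed so that the defect $S_c'(\Theta)$ is small, and adds
a correction built from this defect to the virial functional. The corrected
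functional detects the finite dimensional motion and yields a Liouville theorem.

A multi-pulse is degenerate in a similar way. Its Hessian has $N-1$ exponentially
small nonzero eigenvalues, and the natural profiles are
$\Theta=\sum_jQ_c(\cdot-x_j)$. A slow mode $\eta$ displaces the $j$th pulse by an
amount proportional to a number $y_j$, and the wave which it radiates is essentially
the virial $\int xU\eta\,dx$. The leading order description of the mode does not
determine this virial, because it contains the small drift $\sum_jy_j$ of the centre.
We cancel that term by pairing the dual variable $\LL\eta$ with a tangent vector $Y$
of the family $\Theta$. Along $Y$ the speed increases, and the gaps shrink at the rate
$\nu$ which keeps the defect small. The corrected virial is then proportional to
$\Gamma\sum_jx_jy_j$. Hence a mode for which this moment is large must radiate.

In contrast with \cite{Y}, our functional is linear, and the Liouville theorem leads
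to instability. A slow oscillation has negative action and the radiation carries away
positive action, so the oscillation grows. This mechanism is classical; see
\cite{CPV} for Schr\"odinger equations, where nonzero coupling to the radiation is an
assumption. The point here is to prove that the coupling does not vanish. Linear
functionals built from $\Lambda Q$ go back to Bona, Souganidis and Strauss
\cite{BSS}, and the use of exponential weights to Pego and Weinstein \cite{PW}. For a
recent theorem excluding imaginary eigenvalues of a single pulse, see \cite{BCDM}.

The paper is arranged as follows. Section 2 describes the multi-pulses. In Section 3
we reduce the eigenvalue problem to an $N\times N$ matrix. Section 4 contains the
corrected virial estimate and the Liouville property. We prove spectral instability
in Section 5 and orbital instability in Section 6.

\section{Preliminaries}

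This section collects the estimates on $Q$ and $U$. The pairings
$\tbr{f,g}=\int fg\,dx$ and $y\cdot z=\sum_jy_jz_j$ are bilinear, with no complex
conjugation. We write $\gamma_c=\partial_c\gamma$. Note that $\cL\Lambda Q=-Q$.

\begin{lemma}\label{lem-tail}
There are $K\ne0$ and $K_1$ in $\C$ such that, for $x\ge0$,
\begin{align*}
Q(x)&=\re(Ke^{-\gamma x})+O(e^{-2\alpha x}),\\
\Lambda Q(x)&=\re\bigl((K_1-\gamma_cKx)e^{-\gamma x}\bigr)+O((1+x)e^{-2\alpha x}).
\end{align*}
Both expansions may be differentiated.
\end{lemma}

\begin{proof}
The origin is a hyperbolic equilibrium of \eqref{Seq} whose stable eigenvalues
$-\gamma,-\bar\gamma$ are simple. So a nonzero orbit on the stable manifold has size
comparable to $e^{-\alpha x}$. Variation of constants in $P(\partial_x)Q=Q^2$ gives
the first expansion, with $K\ne0$. Differentiating $P(\partial_x)e^{-\gamma x}=0$ in
$c$ gives $P(\partial_x)(-\gamma_cxe^{-\gamma x})=-e^{-\gamma x}$. The second
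expansion follows by variation of constants in
$P(\partial_x)\Lambda Q=-Q+2Q\Lambda Q$.
\end{proof}

To prove the theorems it is enough to take a sequence $U=U_n$ of
$(N,\delta_n)$-pulses with $\delta_n\to0$, and to prove the conclusions for large $n$
along a subsequence. We omit the index $n$, which is always assumed to be large. Put
$Q_j=Q(\cdot-x_j)$ and $\Lambda Q_j=(\Lambda Q)(\cdot-x_j)$. By the implicit function
theorem we can change the $x_j$ by $o(1)$ so that
\[
r=U-\sum_jQ_j\quad\text{satisfies}\quad\tbr{r,Q_j'}=0\ \ (1\le j\le N),\qquad
\norm{r}_{H^2}\to0 .
\]
After a translation, $x_1=0$. We set
\[
D=x_N,\qquad \eps=e^{-\alpha\ell/2},\qquad \bx=(x_1,\dots,x_N).
\]
The symbol $O(\eps^k)$ denotes a quantity bounded by $C\eps^k$, and $O_*(\eps^k)$ one
bounded by $CD^C\eps^k$, with $C$ independent of $n$. Since $\log D=o(\ell)$, we have
$O_*(\eps^{k+1})=o(\eps^k)$.

For $|\theta|\le2$ let $X^k_\theta$ be the space with norm
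$\norm{f}_{k,\theta}=\norm{e^{\theta x/D}f}_{H^k}$. These weights are comparable to
$1$ on $[0,D]$. By Lemma \ref{lem-tail}, if $i\ne j$ and
$\phi,\psi\in\{Q,Q',\Lambda Q\}$, then
\begin{equation}\label{overlap}
|\phi(x-x_i)\psi(x-x_j)|\le O_*(\eps^2)\,e^{-\alpha\dist(x,[0,D])}.
\end{equation}

\begin{lemma}\label{lem-inv}
Let $V=U$ or $V=\sum_jQ_j+r/2$, and let $|\theta|\le2$. The map
\[
(f,s)\mapsto\Bigl((P(\partial_x)-2V)f+\sum_js_jQ_j',\ \bigl(\tbr{f,Q_j'}\bigr)_j\Bigr)
\]
is an isomorphism from $X^4_\theta\times\C^N$ to $X^0_\theta\times\C^N$, and its
inverse is bounded uniformly in $n$.
\end{lemma}

\begin{proof}
Let $\theta=0$. The map is Fredholm of index zero. If the claim fails, there is a
sequence with $\norm{f}_{H^4}+|s|=1$ whose image tends to zero. Along a subsequence,
$f(\cdot+x_j)\rightharpoonup\phi_j$ and $s_j\to s_j^0$. Then
$\cL\phi_j+s_j^0Q'=0$ and $\tbr{\phi_j,Q'}=0$. Pairing with $Q'$ gives $s_j^0=0$, and
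(A1) gives $\phi_j=0$. Hence $Vf\to0$ in $L^2$. It follows that
$P(\partial_x)f\to0$ in $L^2$, which is a contradiction.

For $\theta\ne0$, conjugate by $e^{\theta x/D}$, and rescale $s_j$ and the $j$th
constraint by $e^{\theta x_j/D}$. The resulting map differs from the one for
$\theta=0$ by $O(1/D)$ in norm.
\end{proof}

\begin{lemma}\label{lem-r}
For $|\theta|\le2$ we have $\norm{r}_{4,\theta}+\norm{r''''}_{L^\infty}=O_*(\eps^2)$.
Moreover, $|U(x)|\le C\min(1,e^{\alpha x/2})$.
\end{lemma}

\begin{proof}
The function $r$ decays like $e^{-\alpha|x|}$, so it belongs to $X_\theta^4$. It
solves $(P(\partial_x)-2V)r=\sum_{i\ne j}Q_iQ_j$ with $V=\sum_jQ_j+r/2$. Lemma
\ref{lem-inv} and \eqref{overlap} bound $\norm{r}_{4,\theta}$, and the equation then
bounds $r''''$. For a fixed large $R$, the vector $(U,U',U'',U''')$ is uniformly small
on $(-\infty,-R]$. It therefore lies on the local unstable manifold of the origin,
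which gives the last claim.
\end{proof}

Let $\bar x_j=(x_j+x_{j+1})/2$, $\bar x_0=-\infty$, $\bar x_N=\infty$ and
$I_j=(\bar x_{j-1},\bar x_j)$. Lemmas \ref{lem-tail} and \ref{lem-r} show that
$d_j=1_{I_j}U'-Q_j'$ satisfies
\begin{equation}\label{dj}
\norm{d_j}_{0,\theta}=O_*(\eps),\qquad
|\tbr{d_j,Q_k}|+|\tbr{d_j,Q_k'}|=O_*(\eps^2)\quad(1\le k\le N).
\end{equation}
We measure the interaction of the pulses with the antisymmetric form
\[
\Omega(f,g)=f'''g-f''g'+f'g''-fg'''-b(f'g-fg'),
\]
which satisfies
\begin{equation}\label{Green}
\partial_x\Omega(f,g)=g\,\LL f-f\,\LL g .
\end{equation}
Put $G_j=G(\ell_j)$ and $a_j=a(\ell_j)$ for $1\le j<N$, and put $a_0=a_N=0$. The
tangent vector mentioned in the introduction is
\begin{equation}\label{Y}
Y=\sum_j\bigl(\Lambda Q_j+\nu x_jQ_j'\bigr).
\end{equation}

\begin{lemma}\label{lem-int}
For $1\le j<N$ and $y\in\C^N$,
\begin{gather}
|a_j|=\beta|\gamma G_j|+O_*(\eps^3),\label{int1}\\
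\Omega\Bigl(\sum_ky_kQ_k',U'\Bigr)(\bar x_j)=a_j(y_{j+1}-y_j)+O_*(\eps^3)|y|,
\label{int2}\\
\Omega(Y,U')(\bar x_j)=O(\eps^2).\label{int3}
\end{gather}
\end{lemma}

\begin{proof}
For $\zeta\in\C$ let $p_\zeta=\re(\zeta Ke^{-\gamma(x-x_j)})$ and
$q_\zeta=\re(\zeta Ke^{\gamma(x-x_{j+1})})$. If $z_1,z_2$ are zeros of $P$, then
$\Omega(e^{z_1x},e^{z_2x})$ is constant. It vanishes unless $z_1=-z_2$, in which case
it equals $-P'(z_2)$. Hence
\begin{equation}\label{pq}
\Omega(p_\zeta,p_{\zeta'})=\Omega(q_\zeta,q_{\zeta'})=0,\qquad
\Omega(p_\zeta,q_{\zeta'})=\re(\zeta\zeta'G_j).
\end{equation}
Write $f\approx g$ if the derivatives of $f-g$ of order at most three are
$O_*(\eps^2)$ at $\bar x_j$. By Lemmas \ref{lem-tail} and \ref{lem-r}, for $|y|\le1$,
\[
U\approx p_1+q_1,\qquad U'\approx p_{-\gamma}+q_\gamma,\qquad
\sum_ky_kQ_k'\approx y_jp_{-\gamma}+y_{j+1}q_\gamma .
\]
All these functions and their derivatives are $O(\eps)$ at $\bar x_j$. Thus
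\eqref{int2} follows from \eqref{pq}.

Since $\LL U=-U^2$ and $\LL U'=0$, \eqref{Green} gives $\Omega(U,U')=-U^3/3$. By
\eqref{pq}, the left side at $\bar x_j$ is $2\re(\gamma G_j)+O_*(\eps^3)$. So
$\re(\gamma G_j)=O_*(\eps^3)$, and therefore
\[
a_j=-\beta\im(\gamma G_j)+O_*(\eps^3),\qquad
\re(\gamma_c\gamma G_j)=\nu a_j+O_*(\eps^3).
\]
The first relation proves \eqref{int1}.

By Lemma \ref{lem-tail}, the derivatives of order at most three of
$\sum_k\Lambda Q_k-\frac12\ell_j(p_{-\gamma_c}+q_{-\gamma_c})$ are $O(\eps)$ at
$\bar x_j$. Hence
\[
\Omega\Bigl(\sum_k\Lambda Q_k,U'\Bigr)(\bar x_j)
=-\ell_j\re(\gamma_c\gamma G_j)+O(\eps^2)=-\nu\ell_ja_j+O(\eps^2).
\]
By \eqref{int2} with $y=\nu\bx$, the remaining part of $Y$ contributes
$\nu\ell_ja_j+O_*(\eps^3)$. The two main terms cancel, which gives \eqref{int3}.
\end{proof}

\section{Linearized operator}

Here we study the eigenvalue problem for $|\lambda|\le C_0\eps$, where $C_0$ is a
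fixed large constant. On $X_1^0$ the operator $\partial^{-1}f(x)=-\int_x^\infty f$
has norm at most $D$. Put $\Phi_j=\partial^{-1}\Lambda Q_j$, so that
$\norm{\Phi_j}_{L^\infty}\le\norm{\Lambda Q}_{L^1}$ and $\norm{\Phi_j}_{0,1}=O_*(1)$.
Let $A$ be the real symmetric matrix defined by
\[
(Ay)_j=a_{j-1}(y_j-y_{j-1})-a_j(y_{j+1}-y_j).
\]

\begin{proposition}\label{prop-red}
For $|\lambda|\le C_0\eps$ and $y\in\C^N$ there are a function
$\eta=\eta[\lambda,y]\in X_1^4$, linear in $y$, and a matrix $\cE(\lambda)$, both
analytic in $\lambda$, such that
\begin{equation}\label{red}
(\LL-\lambda\partial^{-1})\eta=-\norm{Q'}_{L^2}^{-2}\sum_j(\cE(\lambda)y)_jQ_j'
\end{equation}
and
\begin{equation}\label{Eexp}
\cE(\lambda)=A+m'\lambda^2I+O_*(\eps^3).
\end{equation}
Also $\cE(\bar\lambda)=\overline{\cE(\lambda)}$. For $|y|=1$, the functions $\eta$ and
$W=\partial^{-1}\eta$ satisfy
\begin{gather}
\Bigl\lVert\eta-\sum_jy_j(Q_j'-\lambda\Lambda Q_j)\Bigr\rVert_{4,1}
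+\Bigl\lVert W-\sum_jy_j(Q_j-\lambda\Phi_j)\Bigr\rVert_{0,1}=O_*(\eps^2),
\label{exp}\\
\tbr{W,Q_j'}=\lambda m'y_j+O_*(\eps^2).\label{WQ}
\end{gather}
\end{proposition}

\begin{proof}
Since $|\lambda|D\to0$, Lemma \ref{lem-inv} with $\theta=1$ remains true for
$\LL-\lambda\partial^{-1}$, and the inverse is analytic in $\lambda$. We have
\[
(\LL-\lambda\partial^{-1})(Q_j'-\lambda\Lambda Q_j)
=-2(U-Q_j)(Q_j'-\lambda\Lambda Q_j)+\lambda^2\Phi_j .
\]
This is $O_*(\eps^2)$ in $X_1^0$, by \eqref{overlap} and Lemma \ref{lem-r}. So for
$|y|=1$ there are unique $f$ and $s$ such that $\tbr{f,Q_j'}=0$ for all $j$ and
$\eta=\sum_jy_j(Q_j'-\lambda\Lambda Q_j)+f$ solves
\begin{equation}\label{bord}
\LL\eta-\lambda W+\sum_js_jQ_j'=0 .
\end{equation}
They satisfy $\norm{f}_{4,1}+|s|=O_*(\eps^2)$. Define
$\cE(\lambda)y=\norm{Q'}_{L^2}^2\,s$. This proves \eqref{red}, \eqref{exp} and the
symmetry under conjugation. Since $\tbr{W,Q_j'}=-\tbr{\eta,Q_j}$, \eqref{WQ} follows
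from \eqref{exp} and \eqref{overlap}.

It remains to compute $s$. Multiply \eqref{bord} by $U'$ and integrate over $I_j$. By
\eqref{Green}, \eqref{exp} and \eqref{int2},
\[
\int_{I_j}U'\LL\eta\,dx=\bigl[\Omega(\eta,U')\bigr]_{\bar x_{j-1}}^{\bar x_j}
=-(Ay)_j+O_*(\eps^3).
\]
By \eqref{dj} and \eqref{exp} we have $\tbr{d_j,W}=O_*(\eps^2)$. So \eqref{WQ} gives
\[
\lambda\int_{I_j}U'W\,dx=\lambda^2m'y_j+O_*(\eps^3).
\]
The last term of \eqref{bord} contributes $\norm{Q'}_{L^2}^2s_j+O_*(\eps^4)$. Adding
the three contributions proves \eqref{Eexp}.
\end{proof}

\section{Liouville property}

In this section we determine the wave radiated by a slow mode. By a \emph{slow mode}
we mean a pair $(\lambda,y)$ with
\[
C_0^{-1}\eps\le|\lambda|\le C_0\eps,\qquad |y|=1,\qquad \cE(\lambda)y=0,
\]
together with the functions $\eta$ and $W$ of Proposition \ref{prop-red}. Then
\begin{equation}\label{mode}
\LL\eta=\lambda W,\qquad W'=\eta .
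\end{equation}
Thus $W$ is a multiple of the dual variable $\LL\eta$. Moreover
$\lambda\tbr{U,\eta}=-\tbr{U',\LL\eta}=0$, so that
\begin{equation}\label{mass}
\tbr{U,\eta}=0 .
\end{equation}

Let $\sigma=\lambda/c+O(\eps^3)$ be the small root of $\sigma P(\sigma)=\lambda$. As a
function of $\lambda$ it is analytic, it preserves the imaginary axis, and it has a
positive derivative at $0$. Hence $\re\sigma$ has the sign of $\re\lambda$. We define
the virial
\[
J=\int\frac{1-e^{-\sigma x}}{\sigma}\,U\eta\,dx .
\]

\begin{lemma}\label{lem-shelf}
For every slow mode there is a number $B=2\sigma(c^{-1}+O(\eps^2))J$ such that
\begin{equation}\label{shelf}
|\partial_x^k(W-Be^{\sigma x})|\le Ce^{\alpha x/4}\qquad(x\le0,\ 0\le k\le4).
\end{equation}
If $\re\lambda>0$, then $\eta\in H^5$ and $\lambda$ is an eigenvalue of
$\partial_x\LL$.
\end{lemma}

\begin{proof}
Write $zP(z)-\lambda=(z-\sigma)\tilde P(z)$. Then $\tilde P\to P$ and
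$\tilde P(\sigma)=c+O(\eps^2)$. By \eqref{mode}, the function $h=W'-\sigma W\in X_1^4$
solves $\tilde P(\partial_x)h=2U\eta$. The kernel of $\tilde P(\partial_x)^{-1}$ and
its first three derivatives are $O(e^{-\alpha|x|/2})$. Also $|\eta|\le Ce^{-x/D}$, so
Lemma \ref{lem-r} gives $|U\eta|\le C\min(1,e^{\alpha x/3})$. Hence
$|h^{(k)}|\le Ce^{\alpha x/3}$ for $x\le0$ and $k\le3$.

Since $W\in X_1^0$ and $|\sigma|D\to0$, we have
$W(x)=-\int_x^\infty e^{\sigma(x-x')}h(x')\,dx'$. This gives \eqref{shelf} with
\[
B=-\int e^{-\sigma x}h\,dx=-\frac2{\tilde P(\sigma)}\int e^{-\sigma x}U\eta\,dx
=\frac{2\sigma}{\tilde P(\sigma)}J ,
\]
where the last equality uses \eqref{mass}. If $\re\lambda>0$, then $\re\sigma>0$, so
$W$ and its derivatives decay exponentially at both ends. Finally, $\eta\ne0$ by
\eqref{exp}.
\end{proof}

The next two lemmas evaluate the corrected virial $J+(m/m')\tbr{W,Y}$ and estimate
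the correction.

\begin{lemma}\label{lem-vir}
For every slow mode,
\[
J+\frac m{m'}\tbr{W,Y}=-\lambda\Gamma\,\bx\cdot y+O(\eps).
\]
\end{lemma}

\begin{proof}
The weight in $J$ equals $x-\frac12\sigma x^2+O(\eps^2|x|^3e^{|\sigma x|})$. Since $Q$
and $\Lambda Q$ are even,
\[
\int xQ_jQ_j'\,dx=-m,\qquad \int xQ_j\Lambda Q_j\,dx=m'x_j,\qquad
\int x^2Q_jQ_j'\,dx=-2mx_j .
\]
By \eqref{exp}, \eqref{overlap} and Lemma \ref{lem-r}, all other contributions to $J$
are $O_*(\eps^2)$. Hence
\begin{equation}\label{J}
J=-m\sum_jy_j-\lambda\Bigl(m'-\frac mc\Bigr)\bx\cdot y+O_*(\eps^2).
\end{equation}
Next, $|\tbr{\Phi_j,\Lambda Q_k}|\le\norm{\Lambda Q}_{L^1}^2$, so \eqref{exp} gives
$\tbr{W,\Lambda Q_k}=m'y_k+O(\eps)$. Together with \eqref{Y} and \eqref{WQ}, this
yields
\begin{equation}\label{WY}
\tbr{W,Y}=m'\sum_jy_j+\lambda\nu m'\,\bx\cdot y+O(\eps).
\end{equation}
When we add $m/m'$ times \eqref{WY} to \eqref{J}, the sum $\sum_jy_j$ cancels, and the
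coefficient of $\lambda\,\bx\cdot y$ becomes $-\Gamma$.
\end{proof}

\begin{lemma}\label{lem-def}
For every slow mode, $\tbr{W,Y}=O(\eps)$.
\end{lemma}

\begin{proof}
Consider the defect
\[
\LL Y+U=r-2\sum_j(U-Q_j)(\Lambda Q_j+\nu x_jQ_j').
\]
It is $O_*(\eps^2)$ in $X_{-1}^0$. By \eqref{mode} and \eqref{mass},
$\lambda\tbr{W,Y}=\tbr{\eta,\LL Y+U}$. By \eqref{exp} and \eqref{dj}, the function
$\eta-\sum_jy_j1_{I_j}U'$ is $O_*(\eps)$ in $X_1^0$. So \eqref{Green} gives
\[
\lambda\tbr{W,Y}=\sum_jy_j\Bigl[\Omega(Y,U')+\frac12U^2\Bigr]_{\bar x_{j-1}}^{\bar x_j}
+O_*(\eps^3).
\]
The right side is $O(\eps^2)$, by \eqref{int3} and $U(\bar x_j)=O(\eps)$. Dividing by
$\lambda$ gives the claim.
\end{proof}

Combining Lemmas \ref{lem-shelf}--\ref{lem-def}, we arrive at the Liouville type
theorem.

\begin{theorem}\label{thm-L}
Assume {\rm (A1)} and {\rm (A2)}. For every slow mode,
\begin{equation}\label{B}
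B=-\frac{2\lambda^2}{c^2}\bigl(\Gamma\,\bx\cdot y+O(1)\bigr).
\end{equation}
In particular, under {\rm (A3)}, a slow mode with $B=0$ satisfies $\bx\cdot y=O(1)$.
\end{theorem}

\section{Spectral instability}

We now prove the spectral assertions of Theorems \ref{thm-main} and \ref{thm-two} and
of Corollary \ref{cor}.

\subsection{The flux identity}

Let $(\lambda,y)$ and $(\tilde\lambda,\tilde y)$ be slow modes, and put $x_*=-5D$. On
$[x_*,\infty)$ the norm of $X_1^0$ controls the $L^2$ norm. Since
$\tbr{\Phi_j,Q_k'}=-\tbr{\Lambda Q_j,Q_k}$, \eqref{exp} and \eqref{overlap} give
\begin{equation}\label{pair}
\int_{x_*}^\infty W\,\overline{\tilde\eta}\,dx
=m'\bigl(\lambda-\overline{\tilde\lambda}\bigr)\,y\cdot\overline{\tilde y}+O_*(\eps^2).
\end{equation}
If $B=0$ for both modes, then \eqref{shelf} shows that \eqref{pair} also holds for the
integral over $\R$.

\begin{lemma}\label{lem-flux}
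For every slow mode with $\im\lambda\ge C_0^{-1}\eps$,
\[
\re\lambda=\frac{|B|^2}{4m'}\bigl(1+O_*(\eps)\bigr).
\]
\end{lemma}

\begin{proof}
Let $F(W)=\frac12(\im\lambda)|W|^2-\frac1{2i}\Omega(W',\overline{W'})$. By
\eqref{Green} and \eqref{mode},
\[
\partial_xF(W)=-\re\lambda\,\im(W\overline{W'}).
\]
The function $W_0=Be^{\sigma x}$ solves \eqref{mode} with $U$ replaced by $0$, so it
satisfies the same identity. Now $F(W)\to0$ as $x\to\infty$, and
$F(W)-F(W_0)\to0$ as $x\to-\infty$ by \eqref{shelf}. Integrating on the two sides of
$x_*$, we obtain the exact identity $F(W_0)(x_*)=\Sigma\re\lambda$, where
\[
\Sigma=\im\int_{x_*}^\infty W\overline{W'}dx
+\im\int_{-\infty}^{x_*}\bigl(W\overline{W'}-W_0\overline{W_0'}\bigr)dx .
\]
By \eqref{shelf} and \eqref{B}, the second integral is
$O(e^{\alpha x_*/5})=O(\eps^2)$. Hence $\Sigma=2m'\im\lambda+O_*(\eps^2)$ by
\eqref{pair}. On the other hand,
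\[
F(W_0)(x_*)=|B|^2e^{2x_*\re\sigma}\Bigl(\frac12\im\lambda+O(\eps^3)\Bigr),
\]
and $e^{2x_*\re\sigma}=1+O_*(\eps)$. The lemma follows.
\end{proof}

\subsection{Proof of spectral instability}

\begin{proof}[Proof of the spectral assertion of Theorem \ref{thm-main}]
Pass to a subsequence along which $\ell_j-\ell$ converges in $[0,\infty]$ and
$a_j/\eps^2\to a_j^0$ for every $j$. Then $A/\eps^2\to A_0$, where $A_0$ is built from
the numbers $a_j^0$. By \eqref{int1}, applied to a shortest gap, some $a_j^0$ is
nonzero. Since $|a_j|\le Ce^{-\alpha\ell_j}$, we have
$a_j\ell_j/(\eps^2\ell)\to a_j^0$ for every $j$. Hence
\[
\frac{A\bx}{\eps^2\ell}\to w:=A_0(1,2,\dots,N)^T,\qquad w_j=a_{j-1}^0-a_j^0 .
\]
The vector $w$ is nonzero and lies in the range of the symmetric matrix $A_0$. So
$A_0$ has an eigenvalue $\kappa\ne0$ whose eigenspace $\mathcal V\subset\C^N$ is not
orthogonal to $w$. Let $k=\dim\mathcal V$. Let $z_0$ be the root of $m'z^2=-\kappa$ on
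the positive real axis or on the positive imaginary axis, and fix $C_0$ with
$C_0^{-1}<|z_0|<C_0$.

By \eqref{Eexp}, $\eps^{-2}\cE(\eps z)\to A_0+m'z^2I$ uniformly for $|z|\le C_0$. By
Hurwitz's theorem, $\det\cE$ has exactly $k$ zeros $\lambda=\eps(z_0+o(1))$, counted
with multiplicity. Every unit vector $y\in\ker\cE(\lambda)$ defines a slow mode, and
$\dist(y,\mathcal V)\to0$. Pairing $\cE(\lambda)y=0$ with $\bx$ gives
$-m'\lambda^2\,\bx\cdot y=A\bx\cdot y+O_*(\eps^3)$, so that
\begin{equation}\label{dip}
\frac{\bx\cdot y}{\ell}=\frac{w\cdot y}{\kappa}+o(1).
\end{equation}

If $\kappa<0$, then $\re\lambda>0$, and Lemma \ref{lem-shelf} finishes the proof. So
let $\kappa>0$, and suppose that none of the $k$ zeros has positive real part. By
Lemma \ref{lem-flux}, all of them are purely imaginary and all the associated modes
have $B=0$. By \eqref{shelf}, these modes decay like $e^{\alpha x/4}$ as
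$x\to-\infty$, which justifies the integrations by parts below.

We claim that each zero $\lambda$ has multiplicity $\dim\ker\cE(\lambda)$. If not,
there are a unit vector $y\in\ker\cE(\lambda)$ and a vector $y^1$ with
$\cE(\lambda)y^1+\cE'(\lambda)y=0$. Let $\eta^1\in X_1^4$ be the derivative of
$\mu\mapsto\eta[\mu,y+(\mu-\lambda)y^1]$ at $\mu=\lambda$. Differentiating
\eqref{red}, we get $(\LL-\lambda\partial^{-1})\eta^1=W$. Since
$\bar\lambda=-\lambda$,
\[
\tbr{W,\bar\eta}=\tbr{\eta^1,\LL\bar\eta}+\lambda\tbr{\eta^1,\overline W}
=(\bar\lambda+\lambda)\tbr{\eta^1,\overline W}=0 .
\]
This contradicts \eqref{pair} and proves the claim.

Next, let $\lambda\ne\tilde\lambda$ be two of the zeros. Then
\[
\lambda\tbr{W,\overline{\tilde\eta}}=\tbr{\eta,\LL\overline{\tilde\eta}}
=-\tilde\lambda\tbr{\eta,\overline{\tilde W}}
=\tilde\lambda\tbr{W,\overline{\tilde\eta}} .
\]
So $\tbr{W,\overline{\tilde\eta}}=0$, and \eqref{pair} gives
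$y\cdot\overline{\tilde y}=O_*(\eps)$.

Choose an orthonormal basis of each kernel. By the last two paragraphs we obtain $k$
vectors which, along a subsequence, converge to an orthonormal basis of $\mathcal V$.
By Theorem \ref{thm-L}, each of them satisfies $\bx\cdot y=O(1)$. So $w\cdot y\to0$ by
\eqref{dip}. Hence $w$ is orthogonal to $\mathcal V$, which is a contradiction. Thus
some zero has positive real part, and by Lemma \ref{lem-shelf} it is an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
By \eqref{int1}, $|a_1|$ is comparable to $\eps^2$. The adjustment of the $x_j$ made
in Section 2 changes $a(\ell)$ only by $o(\eps^2)$. In the preceding proof we now have
$k=1$, $\kappa=2a_1^0$ and $w=a_1^0(-1,1)^T$, and $\mathcal V$ is spanned by
$(-1,1)^T$. In particular, $|\lambda|=\omega(1+o(1))$.

If $a_1^0<0$, the zero is real, because it is unique and
$\cE(\bar\lambda)=\overline{\cE(\lambda)}$. This proves (i). If $a_1^0>0$, then
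\eqref{dip} gives $|\bx\cdot y|^2=\frac12\ell^2(1+o(1))$. By \eqref{B},
\[
|B|^2=2c^{-4}\Gamma^2\ell^2\omega^4(1+o(1)),
\]
and (ii) follows from Lemmas \ref{lem-flux} and \ref{lem-shelf}.
\end{proof}

\subsection{The curve of primary pulses}

The following lemma allows us to avoid determining the sign of $m'$.

\begin{lemma}\label{lem-inh}
If $Q$ is spectrally unstable, then so is every $(N,\delta)$-pulse with $\delta$ small.
\end{lemma}

\begin{proof}
For $\re\lambda>0$ let $R_\lambda=2\partial_x(\partial_xP(\partial_x)-\lambda)^{-1}$.
This is convolution with a bounded and exponentially decaying kernel, locally
uniformly in $\lambda$. For $V\in L^2$ the operator $R_\lambda V$ is Hilbert--Schmidt,
with norm at most $C\norm{V}_{L^2}$. The regularized determinant
$\Delta_V(\lambda)=\det_2(I-R_\lambda V)$ is analytic, and it tends to $1$ as
$\lambda\to+\infty$. For a solitary wave $V$, its zeros are the eigenvalues of the
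linearization at $V$ in the right half-plane.

For $i\ne j$, both the Hilbert--Schmidt norm and the trace of
$R_\lambda Q_iR_\lambda Q_j$ tend to zero. The identity
\[
{\det}_2\bigl((I-S)(I-T)\bigr)={\det}_2(I-S)\,{\det}_2(I-T)\,e^{-\operatorname{tr}ST}
\]
then shows that $\Delta_U\to\Delta_Q^N$ locally uniformly. Hurwitz's theorem gives the
claim.
\end{proof}

\begin{proof}[Proof of the spectral assertion of Corollary \ref{cor}]
The infimum $I_c$ of $\tbr{P(\partial_x)u,u}$ under the constraint $\int u^3dx=1$ is
attained \cite{Le}. For $c\le1/4$, uniqueness shows that $Q_c$ is $I_c$ times a
minimizer. So $\cL\ge0$ on $\{Q_c^2\}^\perp$, while $\tbr{\cL Q_c,Q_c}<0$. Hence $\cL$
has exactly one negative eigenvalue. By (A1) this remains true on $(0,c^*)$.

Test functions of the form $c^{1/6}\phi(\sqrt c\,x)$ give $I_c\le Cc^{5/6}$ for small
$c$. Therefore $2cm\le\int Q_c^3dx=I_c^3\le Cc^{5/2}$, and $m\to0$ as $c\to0$. So the
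positive analytic function $m$ is not constant on $(0,c^*)$. The function $\Gamma$ is
analytic on $(1/4,c^*)$. It tends to $-\infty$ as $c\downarrow1/4$, because
$\nu\to\infty$. Thus the zero set $Z$ of $m'\Gamma$ in $(1/4,c^*)$ has no accumulation
point in $[1/4,c^*)$.

Let $c\in(1/4,c^*)\setminus Z$. If $m'>0$, then Theorem \ref{thm-main} applies.
Suppose that $m'<0$. Lin \cite[Theorem 1]{Li} proved that $\partial_x\cL$ has a
positive eigenvalue if the kernel of $\cL$ is spanned by $Q'$, the number of negative
eigenvalues of $\cL$ is odd, and $m'<0$. So Lemma \ref{lem-inh} applies.
\end{proof}

\section{Orbital instability}

The following proposition completes the proofs of Theorem \ref{thm-main} and Corollary
\ref{cor}. The argument is that of Henry, Perez and Wreszinski \cite{HPW}.

\begin{proposition}
A spectrally unstable solitary wave $U$ of \eqref{Keq} is orbitally unstable.
\end{proposition}

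\begin{proof}
All norms and distances are taken in $H^2$. Let $\Psi$ be the time-one map of
\eqref{Keq} in the frame of speed $c$. It is smooth and $\Psi(U)=U$. Its derivative
$T=\Psi'(U)$ satisfies $TU'=U'$ and has an eigenvalue $e^\lambda$ with $\re\lambda>0$.
So its spectral radius $\rho$ is larger than $1$, and $\norm{T^k}\le C\rho^{3k/2}$. Fix
a point $z$ of the spectrum with $|z|=\rho$. It is an approximate eigenvalue.

Let $\tau>0$ be small and let $n\ge1$. Choose a complex unit vector $\xi$ with
$\norm{T^k\xi-z^k\xi}\le\tau$ for $k\le n$. We have $\norm{(T-I)\xi}\ge\rho-1-\tau$ and
$(T-I)U'=0$. Hence $\dist(\xi,\C U')\ge2\kappa$, with $\kappa>0$ independent of $n$ and
$\tau$. After multiplying $\xi$ by a constant of modulus one, we may assume that
\[
\dist\bigl(\rho^{-n}\re(z^n\xi),\R U'\bigr)\ge\kappa .
\]
Put $v_0=\tau\rho^{-n}\re\xi$ and $v_{k+1}=\Psi(U+v_k)-U$. Then
$\norm{T^kv_0}\le2\tau\rho^{k-n}$ for $k\le n$. If $\norm{v_i}\le3\tau\rho^{i-n}$ for
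all $i<k$, then
\[
\norm{v_k-T^kv_0}\le C\sum_{i<k}\rho^{3(k-1-i)/2}\tau^2\rho^{2(i-n)}
\le C'\tau^2\rho^{2(k-n)} .
\]
For small $\tau$, induction gives both bounds for all $k\le n$. In particular,
\[
\norm{v_n}\le3\tau,\qquad \dist(v_n,\R U')\ge\kappa\tau-C\tau^2 .
\]
If $\norm{U+v_n-U(\cdot-s)}\le\tau$, then $|s|\le C\tau$, and so
$U(\cdot-s)=U-sU'+O(\tau^2)$. Therefore, for a fixed small $\tau$,
\[
\inf_{s\in\R}\norm{U+v_n-U(\cdot-s)}\ge\tfrac12\kappa\tau
\]
for every $n$. Since $v_0\to0$ as $n\to\infty$, the wave $U$ is orbitally unstable.
\end{proof}

\end{document}
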